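\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hh}{\hat{h}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gon}{gon}

\newtheorem{thm}{Theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
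\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Growth of heights over cyclotomic $\Z_\ell$-extensions]{The growth of heights on abelian varieties\\ over cyclotomic $\Z_\ell$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a number field $K$, and let $K_\infty$ be the cyclotomic $\Z_\ell$-extension of $K$. Mazur has conjectured that $A(K_\infty)$ is finitely generated. We prove that $A(K_\infty)$ has at most $\exp(\exp(CB))$ points of N\'eron--Tate height at most $B\ge 1$, where $C$ is independent of $\ell$. Hence a non-torsion point of degree $D$ has height at least $c\log\log D$. Modulo torsion, the counting bound holds uniformly over all abelian extensions of $K$ with a given number of ramified primes. We deduce the same bound for the points on a curve whose degree over $K_\infty$ is less than the gonality. This range of degrees is best possible.
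\end{abstract}

\maketitle

\section{Introduction}
Fix a number field $K$. For a prime $\ell$, let $\Q_{n,\ell}$ be the real field of degree $\ell^n$ contained in $\Q(\mu_{\ell^\infty})$. Put $K_n=K\cdot\Q_{n,\ell}$ and $K_\infty=\bigcup_n K_n$. The theorems of Mordell--Weil and of Faltings are both expected to survive the passage from $K$ to $K_\infty$; see \cite{Mazur} and \cite{ZP}.

\begin{conjecture}[Mazur]
For every abelian variety $A/K$, the group $A(K_\infty)$ is finitely generated.
\end{conjecture}

\begin{conjecture}[Parshin and Zarhin]
For every curve $X/K$ of genus at least $2$, the set $X(K_\infty)$ is finite.
\end{conjecture}

Work of Kato and Rohrlich \cite{Kato} settles the first conjecture for modular abelian varieties over $\Q$. For arbitrary $A$ and $K$ one has the following two theorems, proved in \cite{Ribet} and \cite{BS}. Throughout, $\hh$ is the N\'eron--Tate height attached to an ample symmetric line bundle.

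\begin{theorem}[Ribet]
Let $K^{\mathrm{cyc}}$ be the field generated over $K$ by all roots of unity. Then $A(K^{\mathrm{cyc}})_\tors$ is finite.
\end{theorem}

\begin{theorem}[Baker and Silverman]
There is a constant $c>0$ such that $\hh(P)\ge c$ for all non-torsion $P\in A(K^{\mathrm{ab}})$.
\end{theorem}

In the opposite direction, Siksek and Visser \cite{SV} showed that the finiteness theorems of Siegel and Shafarevich fail over $\Q_{\infty,\ell}$ for $\ell=2,3,5,7$. Their points on $\PP^1-\{0,1,\infty\}$ are values of fixed rational functions at roots of unity. The height therefore stays bounded as one climbs the tower. In this paper we show that on an abelian variety the height is forced to grow, and we give an explicit rate.

\begin{thm}\label{thm:count}
Let $A/K$ be an abelian variety and let $\nu\ge 0$. There is an effectively computable constant $C$, depending only on $A$, $\hh$, $K$ and $\nu$, with the following property. If $M/K$ is an abelian extension, possibly infinite, in which at most $\nu$ finite primes ramify, then for all $B\ge1$,
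\[
\#\{P\in A(M)/A(M)_\tors \;:\; \hh(P)\le B\}\;\le\;\exp(\exp(CB)).
\]
\end{thm}

\begin{thm}\label{thm:growth}
Let $A/K$ be an abelian variety. There is a constant $c>0$, independent of $\ell$, such that every non-torsion $P\in A(K(\mu_{\ell^\infty}))$ of degree $D\ge 3$ over $K$ satisfies
\[
\hh(P)\;\ge\; c\log\log D .
\]
\end{thm}

\noindent\textbf{Remarks.}
\begin{itemize}
\item In particular, a non-torsion point that first appears in the layer $K_n$ has height $\gg\log n$. Nothing is assumed about the reduction of $A$ at $\ell$, its endomorphisms, or its $L$-function.
\item The published lower bounds known to us for general $A$ do not increase with the degree. This applies to \cite{BS}, to its model \cite{AD} for the multiplicative group, and to the recent results \cite{FP}, \cite{JSX} on abelian points of small dynamical height.
\item We do not prove either conjecture, as we have no upper bound for heights. By Theorem~\ref{thm:count} such a bound is all that is missing. Mazur's conjecture holds for $A$ if and only if $A(K_\infty)$ is generated by points of bounded height. The conjecture of Parshin and Zarhin holds for $X$ if and only if $X(K_\infty)$ has bounded height.
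\end{itemize}

\bigskip

For curves we can say exactly where the phenomenon of Siksek and Visser begins. Our curves are smooth, projective and geometrically irreducible, and $h$ is a Weil height attached to an ample divisor. Let $\gon(X)$ be the least degree of a non-constant map $X\to\PP^1$ defined over $K_\infty$.

\begin{thm}\label{thm:gonality}
Let $X/K$ be a curve and let $e\ge1$. Write $X(e,B)$ for the set of $P\in X(\overline K)$ with $[K_\infty(P):K_\infty]\le e$ and $h(P)\le B$.
\begin{enumerate}[(i)]
\item If $e<\gon(X)$, there is a constant $C$ such that $\#X(e,B)\le\exp(\exp(CB))$ for all $B\ge1$.
\item If $e\ge\gon(X)$, then $X(e,B)$ is infinite for large $B$.
\end{enumerate}
\end{thm}

The elliptic curves that violate Shafarevich's theorem in \cite{SV} have full $2$-torsion and $j$-invariants of bounded height. Taking $e=1$ in Theorem~\ref{thm:gonality} shows that level structures of positive genus behave quite differently.

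\begin{cor}
Suppose $X_0(N)$ has positive genus. There is a constant $C$ such that, for $B\ge1$, the elliptic curves over $K_\infty$ with a cyclic $K_\infty$-isogeny of degree $N$ and $h(j)\le B$ fall into at most $\exp(\exp(CB))$ isomorphism classes over $\overline\Q$.
\end{cor}

In genus at least $2$ the tower need not be cyclotomic.

\begin{thm}\label{thm:curves}
Let $X/K$ be a curve of genus at least $2$, and let $\nu\ge0$. There is a constant $C$ such that, for $M$ and $B$ as in Theorem~\ref{thm:count}, the set $X(M)$ has at most $\exp(\exp(CB))$ points of height at most $B$.
\end{thm}

\noindent\textbf{Remark.}
Here $X(M)$ can be infinite. Heegner points of conductor $\ell^n$ on a modular curve have degree $\asymp\ell^n$ and height $O(n)$. Thus the bound in Theorem~\ref{thm:curves} cannot be lowered beyond a single exponential. We do not know the true order of growth.

\bigskip

As in the work of Amoroso and Dvornicich \cite{AD}, we start from the fact that a Frobenius element $\sigma_\fp$ of an abelian extension gives a congruence at every place above $\fp$. We use many primes at once, and attach to a point $Q$ the point $(Q,(\sigma_\fp Q)_\fp)$ on a large power of $A$. To these points we apply the determinant method of Bombieri--Pila, Heath-Brown and Salberger \cite{BP}, \cite{HB}, \cite{Salberger}. Each prime should contribute about $\log\Nm\fp/\Nm\fp$, and these contributions have a divergent sum; compare Bombieri and Zannier \cite{BZ}.

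The difficulty is that the points may lie on a subvariety whose reduction modulo $\fp$ is mostly contained in the graph of Frobenius. The congruence at $\fp$ is then worthless. This really happens for roots of unity. On an abelian variety we show that such a subvariety produces a large endomorphism of $A$ in characteristic $0$. We reduce that endomorphism modulo a \emph{different} prime $\fq$, and recover at $\fq$ more than was lost at $\fp$.

Sections~\ref{sec:hilbert} and~\ref{sec:cycles} contain the geometric preliminaries. In Section~\ref{sec:det} we estimate the determinants, and in Section~\ref{sec:aux} we use them to construct auxiliary hypersurfaces. Theorems~\ref{thm:count} and~\ref{thm:growth} are proved in Section~\ref{sec:count}, and Theorems~\ref{thm:gonality} and~\ref{thm:curves} in Section~\ref{sec:curves}.

\section{Hilbert functions}\label{sec:hilbert}
We need upper and lower bounds for Hilbert functions that nearly agree in degrees polynomial in the dimension. The upper bound is a variant of a result of Chardin \cite{Chardin}. Part (b) is the argument behind Siu's inequality \cite[Theorem 2.2.15]{Laz}.

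\begin{lem}\label{lem:upper}
Let $W$ be an integral projective scheme of dimension $d$ over a field. Let $L$ and $\Lambda$ be globally generated line bundles, with $L$ ample, and let $n,k\ge0$.
\begin{enumerate}[(a)]
\item $h^0(W,L^n\otimes\Lambda^{-k})\le (L^d\cdot W)\binom{n+d}{d}$.
\item If $d\ge1$ then
$h^0(W,L^n\otimes\Lambda^{-k})\ge h^0(W,L^n)-k\,(L^{d-1}\cdot\Lambda\cdot W)\binom{n+d-1}{d-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose sections $u_0,\dots,u_a$ generate a line bundle on $W$. Adjoin indeterminates $t_0,\dots,t_a$ to the ground field. The zero scheme of $\sum t_iu_i$ is the generic fibre of a map to $\mathbb A^{a+1}$ from the total space of a vector bundle over $W$. It is therefore integral or empty. We call it the generic divisor of the line bundle.

As $\Lambda$ has a non-zero section, it suffices to prove (a) for $k=0$. The case $d=0$ is clear. If $d\ge1$ then $h^0(W,L^{-1})=0$. Hence $h^0(W,L^n)\le\sum_{j=0}^n h^0(W',L^j)$, where $W'$ is the generic divisor of $L$, and (a) follows by induction.

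For (b), let $W'$ be the generic divisor of $\Lambda$. Passing from $L^n\otimes\Lambda^{-j}$ to $L^n\otimes\Lambda^{-j-1}$ lowers $h^0$ by at most $h^0(W',L^n\otimes\Lambda^{-j})$, and we apply (a) to $W'$.
\end{proof}

The lower bound is modelled on a theorem of Chardin and Philippon \cite{CP}. For us it is essential that the loss depends on the dimension of $Y$, and not on that of an ambient projective space.

\begin{lem}\label{lem:lower}
Let $Y$ be an abelian variety of dimension $m$ over $\overline\Q$, and let $L$ be very ample. Let $V$ be an irreducible component of the common zero set of some sections of $L$, and suppose $d=\dim V\ge1$. For $n\ge 2m+1$, the image of $H^0(Y,L^n)$ in $H^0(V,L^n)$ has dimension at least
\[
(L^d\cdot V)\binom{n-2m-1+d}{d}.
\]
\end{lem}
\begin{proof}
If $V=Y$ this follows from $h^0(Y,L^n)=(L^m)n^m/m!$. Otherwise let $\fa$ be the ideal sheaf generated by the given sections. Let $\mu:Y'\to Y$ be a log resolution of $\fa$ which is an isomorphism outside its zero set. Write
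\[
\fa\OO_{Y'}=\OO(-G),\qquad G=\sum g_iE_i,\qquad K_{Y'}=\sum k_iE_i ,
\]
where $g_i\ge1$, and $k_i=0$ unless $E_i$ is exceptional. The class $\mu^*L-G$ is nef. Choose rational numbers $0<\epsilon_i<1$ such that $\mu^*L-\sum\epsilon_iE_i$ is ample.

Let $J$ be the set of $i$ with $\mu(E_i)\supseteq V$. It is non-empty, and $\mu(E_i)=V$ for $i\in J$. Put
\[
c=\min_{i\in J}\frac{k_i+1-\epsilon_i}{g_i}.
\]
After perturbing the $\epsilon_i$, the minimum is attained by a single divisor $E$. The number $c$ is less than the log canonical threshold of $\fa$ at the generic point of $V$, so $0<c\le m-d$. Let
\[
D=cG+\sum\epsilon_iE_i,\qquad Z=K_{Y'}-\lfloor D\rfloor+E .
\]
The coefficient of $Z$ is zero along $E$, is non-negative along $E_i$ for $i\in J$, and is positive only along exceptional divisors.

For $n\ge m+1$ the class $n\mu^*L-D$ is ample. By the Kawamata--Viehweg vanishing theorem \cite[Section 9.1.C]{Laz} we have $H^1(Y',n\mu^*L+Z-E)=0$. Thus
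\[
H^0(Y',n\mu^*L+Z)\longrightarrow H^0(E,(n\mu^*L+Z)|_E)
\]
is surjective. The left-hand side is a subspace of $H^0(Y,L^n)$, and those of its elements that vanish on $V$ map to zero. It is therefore enough to bound the right-hand side from below.

Let $\psi:E\to V\to\PP^d$ be the composite of $\mu$ with a finite linear projection, and let $\cF=\psi_*\OO_E(Z)$. The divisor $Z|_E$ is effective over the generic point of $V$, so $\cF$ has rank at least $(L^d\cdot V)$. Moreover
\[
(n\mu^*L+Z)|_E=K_E+\{D\}|_E+(n\mu^*L-D)|_E ,
\]
and $E$ does not occur in the fractional part $\{D\}$. The vanishing theorem on $E$, in its relative and absolute forms, gives $H^i(\PP^d,\cF(n))=0$ for $i>0$ and $n\ge m+1$. By Castelnuovo--Mumford regularity, $\cF(2m+1)$ is globally generated. It therefore contains a trivial sheaf of rank $(L^d\cdot V)$. Twisting by $\OO(n-2m-1)$ and counting sections proves the lemma.
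\end{proof}

\section{One-cycles on powers of an abelian variety}\label{sec:cycles}
Let $A$ be an abelian variety of dimension $g\ge1$ over an algebraically closed field, and let $\Theta$ be an ample line bundle. Write $\dagger$ for the Rosati involution and $\Tr$ for the trace on a Tate module. The form $\langle u,u'\rangle=\frac12\Tr(u\,u'^\dagger)$ on $\End(A)\otimes\Q$ is positive definite. The eigenvalues of $u^\dagger u$ are non-negative with sum $2\|u\|^2$. Hence \cite[Section 21]{Mumford}
\begin{equation}\label{eqn:nef}
2\|u\|^2\,\Theta-u^*\Theta\quad\text{is nef.}
\end{equation}

Let $I$ be a finite set containing an element $0$. Put $Y=A^I$, with projections $\pi_i$, and let $L_i=\pi_i^*\Theta$. Let $\gamma$ be a one-cycle on $Y$ with rational coefficients. Then $u\mapsto\gamma\cdot u^*\Theta$ is a quadratic form on $\Hom(Y,A)\otimes\Q$. We write $b_\gamma$ for the symmetric bilinear form with $b_\gamma(u,u)=\gamma\cdot u^*\Theta$. It is positive semi-definite if $\gamma$ is effective.

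\begin{lem}\label{lem:endo}
For each $i\ne0$ there is a unique $c_i(\gamma)\in\End(A)\otimes\Q$ such that
\[
b_\gamma(\pi_i,u\pi_0)=\langle c_i(\gamma),u\rangle\qquad\text{for all }u\in\End(A).
\]
At a place of good reduction, $c_i(\gamma)$ reduces to $c_i(\overline\gamma)$, where $\overline\gamma$ is the specialization of $\gamma$. In particular $\|c_i(\gamma)\|=\|c_i(\overline\gamma)\|$.
\end{lem}
The second assertion has content because the reduction usually has more endomorphisms than $A$.
\begin{proof}
Let $\alpha_\gamma:Y^\vee\to Y$ send a line bundle $\xi$ to minus the sum of the zero-cycle $\gamma\cdot\xi$. This is a homomorphism for integral $\gamma$, and we extend by linearity. For a line bundle $\Lambda$, write $\phi_\Lambda$ for the associated map to the dual. Matsusaka's formula \cite{Matsusaka}, valid in every characteristic, states that $\Tr(\alpha_\gamma\phi_\Lambda)=2(\gamma\cdot\Lambda)$. Since $\phi_{u^*\Theta}=u^\vee\phi_\Theta u$, polarization gives
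\[
c_i(\gamma)=\tfrac12\left(\pi_i\alpha_\gamma\pi_0^\vee\phi_\Theta+(\pi_0\alpha_\gamma\pi_i^\vee\phi_\Theta)^\dagger\right).
\]
Specialization commutes with intersection by line bundles \cite[Section 20.3]{Fulton} and with the group law. So $\alpha_\gamma$ reduces to $\alpha_{\overline\gamma}$. Finally, reduction preserves $\dagger$ and $\Tr$.
\end{proof}

For a vector $w=(w_i)_{i\in I}$ of positive integers, let $L_w=\bigotimes L_i^{w_i}$ and $|w|=\sum w_i$. Let $V$ be an irreducible variety of dimension $d\ge1$ with a finite map to $Y$. Put
\[
f_V(w)=(L_w^d\cdot V).
\]
This is a homogeneous polynomial of degree $d$ in $w$ with non-negative coefficients. Its degree in each variable is at most $g$. Therefore
\begin{equation}\label{eqn:deg}
w_i\,\partial_if_V(w)\le g\,f_V(w).
\end{equation}
To $V$ and $w$ we attach the effective one-cycle class
\begin{equation}\label{eqn:gamma}
\gamma=\frac{d}{f_V(w)}\;L_w^{d-1}\cdot V .
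\end{equation}
It satisfies $\gamma\cdot L_i=\partial_if_V(w)/f_V(w)$. The following is a form of Bessel's inequality.

\begin{lem}\label{lem:bessel}
Suppose the ground field is $\overline\Q$, let $V\subseteq Y$, and let $\gamma$ be given by \eqref{eqn:gamma}. Then
\[
\sum_{i\ne0}w_i\,\|c_i(\gamma)\|^2\;\le\;\gamma\cdot L_0 .
\]
\end{lem}
\begin{proof}
We work over $\C$, in a basis of the tangent space of $A$ which is orthonormal for the Hermitian form of $\Theta$. Then $\dagger$ is the conjugate transpose, and $\|u\|$ is the Hilbert--Schmidt norm of the $g\times g$ matrix of $u$. Each line bundle on $Y$ has a Hermitian matrix. That of $L_w$ is the block diagonal matrix $\mathbf W$ with scalar blocks $w_i$. Let $\omega$ be the corresponding invariant $(1,1)$-form.

At a smooth point $x\in V$, let $\Pi_x$ be the orthogonal projection onto $\mathbf W^{1/2}T_xV$. If $\eta$ is the invariant form with matrix $\mathbf H$, then on $T_xV$ we have
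\[
d\cdot\eta\wedge\omega^{d-1}=\tr(\mathbf H\,\mathbf W^{-1/2}\Pi_x\mathbf W^{-1/2})\;\omega^d .
\]
Let $\Pi$ be the average of $\Pi_x$ over $V$ with respect to $\omega^d$, and put $\mathbf Q=\mathbf W^{-1/2}\Pi\mathbf W^{-1/2}$. Integrating, we find $\gamma\cdot u^*\Theta=\tr(u\mathbf Qu^\dagger)$ for $u\in\Hom(Y,A)$. In terms of the blocks of $\mathbf Q$, this gives
\[
\langle c_i(\gamma),u\rangle=\operatorname{Re}\tr(\mathbf Q_{i0}u^\dagger)\qquad\text{for }u\in\End(A).
\]
Taking $u=c_i(\gamma)$ yields $\|c_i(\gamma)\|\le\|\mathbf Q_{i0}\|$.

As $0\le\Pi\le1$ we have $\Pi^2\le\Pi$, that is, $\mathbf Q\mathbf W\mathbf Q\le\mathbf Q$. Comparing the traces of the $(0,0)$ blocks gives $\sum_iw_i\|\mathbf Q_{i0}\|^2\le\tr\mathbf Q_{00}=\gamma\cdot L_0$.
\end{proof}

\section{From congruences to small determinants}\label{sec:det}
Now let $A/K$ be an abelian variety of dimension $g\ge1$. In proving Theorem~\ref{thm:count} we may replace the line bundle $\Theta$ defining $\hh$ by a power. We therefore suppose that $\Theta$ gives a projectively normal embedding $A\subset\PP^r$, with origin $(1:0:\dots:0)$. The resulting absolute logarithmic Weil height $h$ differs from $\hh$ by a bounded function. Let $S_0$ be a finite set of primes of $K$ outside which the closure $\cA$ of $A$ in $\PP^r$ is an abelian scheme.

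Let $M/K$ be abelian. Let $\fq\notin S_0$ be a prime, and let $\cP$ be a finite set of primes outside $S_0\cup\{\fq\}$. We suppose that $\fq$ and the primes in $\cP$ are unramified in $M$, and write $\sigma_\fp\in\Gal(M/K)$ for the Frobenius elements. We take
\[
I=\{0\}\cup\cP,\qquad Y=A^I,\qquad m=g\cdot\#I,\qquad L_{\mathbf 1}=\textstyle\bigotimes_{i\in I}L_i .
\]
Let $\Sigma\subset Y(M)$ be a finite set of points of the form $(Q,(\sigma_\fp Q)_{\fp\in\cP})$, where
\begin{equation}\label{eqn:Sigma}
Q\text{ reduces to $0$ at every place above }\fq,\qquad h(Q)+\log(r+1)\le H .
\end{equation}

\subsection*{The congruences}
Write $X_{i,0},\dots,X_{i,r}$ for the coordinates on the $i$-th factor. To each $\fp\in\cP\cup\{\fq\}$ we attach a line bundle $\Lambda_\fp$ and some sections of it, which we call \textbf{test forms}. Their common zero set in the special fibre of $\cA^I$ at $\fp$ is denoted by $\Gamma_\fp$.
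\begin{itemize}
\item For $\fp\in\cP$, let $\Lambda_\fp=L_0^{\Nm\fp}\otimes L_\fp$. The test forms are $X_{0,a}^{\Nm\fp}X_{\fp,b}-X_{0,b}^{\Nm\fp}X_{\fp,a}$. Thus $\Gamma_\fp$ is given by $\pi_\fp=\Phi\pi_0$, where $\Phi$ is the Frobenius endomorphism.
\item Let $\Lambda_\fq=L_0$. The test forms are $X_{0,1},\dots,X_{0,r}$. Thus $\Gamma_\fq$ is given by $\pi_0=0$.
\end{itemize}
Let $\theta$ be a form of multidegree $(a_i)$, let $P$ be a point of $Y$, and let $v$ be a place. We put
\[
\|\theta(P)\|_v=|\theta(P)|_v\Big/\prod_i\max_b|X_{i,b}(P)|_v^{a_i}.
\]
Let $\varpi_\fp\in K$ be a uniformizer at $\fp$. As $M/K$ is abelian and unramified at $\fp$, every test form $\theta$ for $\fp$ satisfies
\begin{equation}\label{eqn:cong}
\|\theta(P)\|_v\le|\varpi_\fp|_v\qquad\text{for all $P\in\Sigma$ and all $v\mid\fp$.}
\end{equation}

\subsection*{Useful primes}
We say that a closed subset of $Y_{\overline K}$ is \textbf{cut out in degree $\delta$} if it is the common zero set of some sections of $L_{\mathbf 1}^\delta$. Let $V$ be an irreducible component of such a set, of dimension $d\ge1$. Let $w$ be a vector of integers $w_i\ge\delta$. Put $L=L_w$ and $f=f_V$, and let $\gamma$ be given by \eqref{eqn:gamma}. Fix a number field $F\supseteq K$ over which $V$ and the points of $\Sigma$ are defined.

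Let $v$ be a place of $F$ above $\fp\in\cP\cup\{\fq\}$. Choose a complete discrete valuation ring $(\OO,\fm)$ extending the local ring at $v$, with algebraically closed residue field. Let $\cV$ be the normalization of the closure of $V$ in $\cA^I_\OO$. After a finite extension of $\OO$, the special fibre of $\cV$ is reduced \cite[Lemma 2.13]{deJong}. We fix one such model for each $v$. Then $f=\sum_Wf_W$, where $W$ runs through the components of the special fibre. Write
\[
f=f'+f'',
\]
where $f''$ collects the components that map into $\Gamma_\fp$, and $f'$ collects the others. This decomposition depends on $v$. Let
\[
\rho=\frac1{512g^2},\qquad n=\frac{24m^2}{\rho}.
\]
We call $\fp$ \textbf{useful} if $f'(w)\ge\rho f(w)$ for every place $v$ of $F$ above $\fp$.

Let $\cE$ be the image of $H^0(Y,L^n)$ in $H^0(V,L^n)$. Put $R=\dim\cE$ and $R^+=f(w)\binom{n+d}d$. As $w_i\ge\delta$, Lemma~\ref{lem:lower} applies to $V$ and $L$, and gives
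\begin{equation}\label{eqn:R}
R\;\ge\;\Big(1-\frac{m(2m+1)}{n}\Big)R^+\;\ge\;\Big(1-\frac\rho8\Big)R^+ .
\end{equation}

\begin{prop}\label{prop:det}
Suppose that no non-zero element of $\cE$ vanishes on $\Sigma\cap V$. For $\fp\in\cP\cup\{\fq\}$, let $0<\tau_\fp\le2$ satisfy $\gamma\cdot\Lambda_\fp\le\tau_\fp$. Then
\[
\sum_{\fp\ \mathrm{useful}}\frac{\log\Nm\fp}{\tau_\fp}\;\le\;\frac{16[K:\Q]}{\rho^2}\,H\,|w| .
\]
\end{prop}
\begin{proof}
By projective normality, $\cE$ has a basis of monomials $e_1,\dots,e_R$. In particular $R\le(r+1)^{n|w|}$. By hypothesis there are $P_1,\dots,P_R\in\Sigma\cap V$ with $\Delta=\det(e_a(P_b))\ne0$. Let $\|\Delta\|_v$ be the absolute value of this determinant after each column has been normalized as above. Then $\|\Delta\|_v\le1$ at finite places, and $\|\Delta\|_v\le R^R$ at infinite places. We claim that if $\fp$ is useful and $v\mid\fp$, then
\begin{equation}\label{eqn:claim}
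\|\Delta\|_v\le|\varpi_\fp|_v^{\,nR\rho^2/(16\tau_\fp)} .
\end{equation}

The residue field of $\OO$ is infinite. So some $\OO$-linear combination $\theta$ of the test forms is non-zero on each component $W$ that does not map into $\Gamma_\fp$. Let $k=\lfloor n\rho/(4\tau_\fp)\rfloor$, and note that $k\ge n\rho/(8\tau_\fp)$. Consider the free $\OO$-modules
\[
U_0=H^0(\cV,L^n),\qquad U_k=H^0(\cV,L^n\otimes\Lambda_\fp^{-k}).
\]
We apply Lemma~\ref{lem:upper} to the generic fibre of $\cV$. It shows that $R\le\operatorname{rank}U_0\le R^+$, and that
\[
\operatorname{rank}U_k\;\ge\;R-\frac{k\,(\gamma\cdot\Lambda_\fp)}{n+d}R^+\;\ge\;R-\frac\rho4R^+ .
\]
Now consider the map $\theta^k:U_k/\fm U_k\to U_0/\fm U_0$. Both sides embed in spaces of sections over the reduced special fibre. An element of the kernel is thus determined by its restrictions to the components that map into $\Gamma_\fp$. By Lemma~\ref{lem:upper}(a), the kernel has dimension at most $f''(w)\binom{n+d}d\le(1-\rho)R^+$. Hence $\theta^kU_k$ contains a direct summand of $U_0$ of rank at least $R-R^++\frac34\rho R^+$.

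Let $\cE^\circ$ be the set of elements of $U_0$ that lie in the span of $\cE$ over the fraction field of $\OO$. This is a saturated submodule of rank $R$. Its intersection with the summand just found is a direct summand of $\cE^\circ$. By \eqref{eqn:R}, the intersection has rank at least
\[
\tfrac34\rho R^+-2(R^+-R)\;\ge\;\tfrac12\rho R .
\]
Thus $\cE^\circ$ has a basis of which at least $\rho R/2$ members lie in $\theta^kU_k$.

Each $P_b$ lifts to a point of $\cV$ with values in a finite extension of $\OO$. At such a point all elements of $U_0$ have norm at most $1$. By \eqref{eqn:cong}, those of $\theta^kU_k$ have norm at most $|\varpi_\fp|_v^k$. The determinant formed with our basis of $\cE^\circ$ therefore has norm at most $|\varpi_\fp|_v^{k\rho R/2}$. The monomials $e_a$ belong to $\cE^\circ$, so the same bound holds for $\Delta$. This proves \eqref{eqn:claim}.

Let $|\cdot|_v$ extend the usual absolute value on $\Q$, and let $n_v=[F_v:\Q_v]/[F:\Q]$. Conjugate points have the same height, so the product formula and \eqref{eqn:Sigma} give
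\[
\sum_vn_v\log\|\Delta\|_v\;\ge\;-nR\,|w|\,\big(H-\log(r+1)\big).
\]
The infinite places contribute at most $nR|w|\log(r+1)$ to the left-hand side. Also $\sum_{v\mid\fp}n_v\log|\varpi_\fp|_v=-\log\Nm\fp/[K:\Q]$. We insert \eqref{eqn:claim} and divide by $nR$.
\end{proof}

\section{An auxiliary hypersurface}\label{sec:aux}
We now choose $\fq$ and $\cP$. Suppose at most $\nu$ primes ramify in $M$. Fix $\nu+1$ primes outside $S_0$, independently of $M$, and let $\fq$ be one of them that is unramified in $M$. For an integer $z$, let $\cP$ be the set of primes that are unramified in $M$ and satisfy $z<\Nm\fp\le z^2$.

By Mertens' theorem for $K$ there is an effective constant $z_0\ge8$, depending only on $A$, $K$ and $\nu$, such that for $z\ge z_0$ the set $\cP$ is disjoint from $S_0\cup\{\fq\}$, and
\begin{equation}\label{eqn:mertens}
\tfrac12\log z\le\sum_{\fp\in\cP}\frac{\log\Nm\fp}{\Nm\fp}\le2\log z,\qquad 128g\log z<z .
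\end{equation}
Put $C_1=32[K:\Q]/\rho^2$. Let $z\ge z_0$ be the least integer with
\begin{equation}\label{eqn:z}
\log z>68\,g\,C_1H ,
\end{equation}
and let $\kappa=2gnz^2\cdot\#I$.

\begin{prop}\label{prop:aux}
Let $V$ be a positive-dimensional irreducible component of a set cut out in degree $\delta$. Then some section of $L_{\mathbf 1}^{\kappa\delta}$ vanishes on $\Sigma\cap V$ but not on $V$.
\end{prop}

The factor $\kappa$ involves neither the degree nor the height of $V$. This is what leads to the bound in Theorem~\ref{thm:count}.

\subsection*{The choice of weights}
Let
\[
T=\delta z^2\cdot\#I,\qquad t_0=T,\qquad t_\fp=\lceil4T/\Nm\fp\rceil\quad(\fp\in\cP).
\]
Then $4\delta\cdot\#I\le t_i\le T$ for all $i$, and $4T/\Nm\fp\le t_\fp\le8T/\Nm\fp$. Among the vectors with $w_i=\delta+a_it_i$ and $a_i\in\Z_{\ge0}$, choose $w$ to maximize
\[
2^{-\sum a_i}f(w).
\]
The maximum exists because $f$ is a polynomial. This extremal device is in the spirit of Petridis \cite{Petridis}. We call $i$ \textbf{active} if $a_i\ge1$, and we write $s_i=\gamma\cdot L_i=\partial_if(w)/f(w)$.

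\begin{lem}\label{lem:weights}
For every $i$ we have $s_i\le1/t_i$ and $w_i\le2gt_i$. If $i$ is active then $s_i\ge1/(2t_i)$ and $w_is_i\ge1/2$. At least one index is active.
\end{lem}
\begin{proof}
The polynomial $f$ is convex in each variable on the positive orthant. Increasing $w_i$ by $t_i$ at most doubles $f$, so $1+t_is_i\le2$. If $i$ is active then decreasing $w_i$ by $t_i$ at least halves $f$, so $1-t_is_i\le1/2$. In that case $w_i\ge t_i$ gives $w_is_i\ge1/2$, and \eqref{eqn:deg} gives $w_i\le g/s_i\le2gt_i$. If $i$ is inactive then $w_i=\delta\le t_i$. Finally $\sum w_is_i=d\ge1$ by Euler's identity, whereas the inactive indices contribute at most $\sum\delta/t_i\le1/4$.
\end{proof}

Let $v$ be a place of $F$ above a prime of $\cP\cup\{\fq\}$. The decomposition $f=f'+f''$ at $v$ splits the specialization of $\gamma$ into effective classes, $\overline\gamma=\gamma'+\gamma''$. We put
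\[
s_i'=\gamma'\cdot L_i=\partial_if'(w)/f(w),\qquad s_i''=\gamma''\cdot L_i=s_i-s_i' .
\]
Applying \eqref{eqn:deg} to each component gives
\begin{equation}\label{eqn:mass}
\frac{f'(w)}{f(w)}\;\ge\;\frac{w_is_i'}{g}\qquad\text{for every }i\in I.
\end{equation}

\begin{lem}\label{lem:zeroactive}
If $0$ is active, then every $\fp\in\cP$ is useful.
\end{lem}
\begin{proof}
Let $v\mid\fp$. On $\Gamma_\fp$ we have $L_\fp\cong L_0^{\Nm\fp}$. Hence
\[
s_0''=\frac{s_\fp''}{\Nm\fp}\le\frac1{t_\fp\Nm\fp}\le\frac1{4T}.
\]
As $s_0\ge1/(2T)$, we obtain $s_0'\ge1/(4T)$. Since $w_0\ge T$, inequality \eqref{eqn:mass} gives $f'(w)/f(w)\ge1/(4g)\ge\rho$.
\end{proof}

The next lemma is the heart of the proof. It has no counterpart for the multiplicative group.

\begin{lem}\label{lem:transfer}
At most $128g$ primes of $\cP$ are active but not useful. If there is such a prime, then $\fq$ is useful.
\end{lem}
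\begin{proof}
Let $\fp\in\cP$ be active and not useful. Let $c=c_\fp(\gamma)\in\End(A_{\overline K})\otimes\Q$ be given by Lemma~\ref{lem:endo}. We first bound $\|c\|$ from below by reducing modulo $\fp$.

Choose $v\mid\fp$ with $f'(w)<\rho f(w)$. By \eqref{eqn:mass} and Lemma~\ref{lem:weights},
\[
s_\fp'\le2g\rho\,s_\fp\le\frac{s_\fp}{256},\qquad
\Nm\fp\cdot s_0\le\frac{\Nm\fp}{T}\le16s_\fp .
\]
The homomorphism $\pi_\fp-\Phi\pi_0$ vanishes on $\Gamma_\fp$. It therefore lies in the kernel of the semi-definite form $b_{\gamma''}$, and so $b_{\gamma''}(\pi_\fp,\Phi\pi_0)=s_\fp''$. Since $\Phi^*\Theta\cong\Theta^{\Nm\fp}$, the Cauchy--Schwarz inequality gives
\[
|b_{\gamma'}(\pi_\fp,\Phi\pi_0)|\le(s_\fp'\cdot\Nm\fp\cdot s_0)^{1/2}\le s_\fp/4 .
\]
Thus $\langle c_\fp(\overline\gamma),\Phi\rangle\ge s_\fp/2$. As $\|\Phi\|^2=g\,\Nm\fp$, Lemma~\ref{lem:endo} yields
\[
\|c\|^2\ge\frac{s_\fp^2}{4g\,\Nm\fp}\ge\frac{s_\fp}{64gT}.
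\]
Since $w_\fp s_\fp\ge1/2$, we conclude that
\begin{equation}\label{eqn:cbig}
w_\fp\|c\|^2\;\ge\;\frac1{128gT}.
\end{equation}
By Lemma~\ref{lem:bessel}, the sum of the left-hand side over all such $\fp$ is at most $s_0\le1/T$. This proves the first assertion.

Now let $v$ be any place above $\fq$, and let $f'$, $\gamma'$, $\gamma''$, $s_i'$ refer to this place. Let $\overline c$ be the reduction of $c$. The map $\pi_0$ vanishes on $\Gamma_\fq$, so $\overline c\pi_0$ lies in the kernel of $b_{\gamma''}$. By Lemma~\ref{lem:endo}, Cauchy--Schwarz and \eqref{eqn:nef},
\[
\|c\|^2=b_{\overline\gamma}(\pi_\fp,\overline c\pi_0)=b_{\gamma'}(\pi_\fp,\overline c\pi_0)\le\big(s_\fp'\cdot2\|c\|^2s_0\big)^{1/2}.
\]
Hence $s_\fp'\ge T\|c\|^2/2$. From \eqref{eqn:mass} and \eqref{eqn:cbig} we get $f'(w)/f(w)\ge1/(256g^2)\ge\rho$. So $\fq$ is useful.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:aux}}
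We have $nw_i\le2gnT=\kappa\delta$ for all $i$. It is therefore enough to find a non-zero element of $\cE$ vanishing on $\Sigma\cap V$, since we may then multiply by a monomial that does not vanish on $V$. Suppose there is no such element.

By Lemma~\ref{lem:weights} we may apply Proposition~\ref{prop:det} with $\tau_\fq=1/T$, and with $\tau_\fp=2\Nm\fp/T$ for $\fp\in\cP$. Let $\epsilon=1$ if $\fq$ is useful, and $\epsilon=0$ otherwise. We obtain
\begin{equation}\label{eqn:main}
\epsilon+\sum_{\substack{\fp\in\cP\\ \fp\ \mathrm{useful}}}\frac{\log\Nm\fp}{\Nm\fp}\;\le\;C_1H\,\frac{|w|}{T}.
\end{equation}

Suppose first that $0$ is active. By Lemma~\ref{lem:zeroactive} and \eqref{eqn:mertens}, the left-hand side is at least $\frac12\log z$. Moreover $\sum_{\fp\in\cP}1/\Nm\fp\le2$ by \eqref{eqn:mertens}, so $|w|\le2g\sum t_i\le34gT$. This contradicts \eqref{eqn:z}.

Thus the active indices form a non-empty subset $\cP_1$ of $\cP$, and
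\[
|w|\;\le\;\delta\cdot\#I+2g\sum_{\fp\in\cP_1}t_\fp\;\le\;24gT\sum_{\fp\in\cP_1}\frac1{\Nm\fp}.
\]
By \eqref{eqn:z}, the right-hand side of \eqref{eqn:main} is strictly less than $\sum_{\fp\in\cP_1}\log z/\Nm\fp$. Cancelling the useful primes leaves
\[
\epsilon\;<\sum_{\substack{\fp\in\cP_1\\ \fp\ \mathrm{not\ useful}}}\frac{\log z}{\Nm\fp}.
\]
In particular the sum is not empty. Lemma~\ref{lem:transfer} now shows that $\epsilon=1$, and that the sum is at most $128g(\log z)/z$. This contradicts \eqref{eqn:mertens}. \qed

\section{Counting points of bounded height}\label{sec:count}
We iterate Proposition~\ref{prop:aux}. A similar induction on the degree of definition is used for tori by Amoroso and Viada \cite{AV}.

\begin{lem}\label{lem:count}
Let $\Omega=\kappa^{m^2}(L_{\mathbf 1}^m)$. Then $\#\Sigma\le(2\Omega)^{m^2+m+1}$.
\end{lem}
\begin{proof}
Degrees are taken with respect to $L_{\mathbf 1}$. Let $Z$ be cut out in degree $\kappa^j$, where $j\le m$. By the refined B\'ezout theorem \cite[Section 12.3]{Fulton}, the degrees of the irreducible components of $Z$ have sum at most $\Omega$. Let $V_1,V_2,\dots$ be the components of positive dimension, and let $\theta_1,\theta_2,\dots$ be the sections given by Proposition~\ref{prop:aux}. For $P\in\Sigma\cap Z$ put
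\[
J(P)=\{a:P\in V_a\},\qquad Z_P=Z\cap\bigcap_{a\in J(P)}\{\theta_a=0\}.
\]
The set $Z_P$ contains $P$ and is cut out in degree $\kappa^{j+1}$. Its local dimension at $P$ is smaller than that of $Z$, unless $P$ is already isolated in $Z$.

We bound the number of possibilities for $J(P)$. If $J(P)$ is non-empty, let $W_0=V_a$ for some $a\in J(P)$. As long as $W_e\not\subseteq V_a$ for some $a\in J(P)$, let $W_{e+1}$ be a component of $W_e\cap V_a$ through $P$. This process stops at some $e\le m$, and then $J(P)=\{a:W_e\subseteq V_a\}$. By B\'ezout's theorem and induction, the possible $W_e$ have total degree at most $\Omega^{e+1}$. So there are at most $1+\Omega+\dots+\Omega^{m+1}\le(2\Omega)^{m+1}$ different sets $Z_P$.

Start from $Z=Y$ and $j=0$, and perform this construction $m$ times. We obtain at most $(2\Omega)^{m(m+1)}$ sets cut out in degree $\kappa^m$. Every point of $\Sigma$ is an isolated point of one of them, and each has at most $\Omega$ isolated points.
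\end{proof}

\subsection*{Proof of Theorem~\ref{thm:count}}
We may suppose $g\ge1$. To meet the first condition in \eqref{eqn:Sigma} we use a device from \cite{BS}. Let $\chi\in\Z[X]$ be the characteristic polynomial of Frobenius on the reduction of $A$ at $\fq$. For $P\in A(M)$, the point $Q=\chi(\sigma_\fq)P$ reduces to $0$ at every place above $\fq$.

The roots of $\chi$ have absolute value $\sqrt{\Nm\fq}$, so $\chi$ is coprime to $X^a-1$ for all $a\ge1$. As each point is fixed by some power of $\sigma_\fq$, the map $P\mapsto Q$ is injective on $A(M)/A(M)_\tors$. Moreover $\hh(Q)\le\|\chi\|_1^2\,\hh(P)$, where $\|\chi\|_1$ is the sum of the absolute values of the coefficients.

In what follows the implied constants are effective and depend only on $A$, $\hh$, $K$ and $\nu$; recall that $\fq$ belongs to a fixed finite set. Any finite set of classes of height at most $B$ gives a set $\Sigma$ of the same size satisfying \eqref{eqn:Sigma} with $H=O(B)$. By \eqref{eqn:z} we have $\log z=O(B)$. Now $m=O(z^2)$ and $\kappa=O(z^8)$, while
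\[
(L_{\mathbf 1}^m)=m!\,\big((\Theta^g)/g!\big)^{\#I}.
\]
Lemma~\ref{lem:count} gives $\log\#\Sigma=O(z^8\log z)$, and this is at most $\exp(CB)$. \qed

\subsection*{Proof of Theorem~\ref{thm:growth}}
At most $[K:\Q]$ primes ramify in $K(\mu_{\ell^\infty})$, whatever the value of $\ell$. Let $t=\#A(K^{\mathrm{cyc}})_\tors$, which is finite by Ribet's theorem. The $D$ conjugates of $P$ have the same height, and they represent at least $D/t$ classes modulo torsion. By Theorem~\ref{thm:count},
\[
D\le t\exp\big(\exp(C\max\{1,\hh(P)\})\big).
\]
This proves the theorem for $D\ge D_0$, where $D_0$ is independent of $\ell$. By Northcott's theorem, the non-torsion points of degree less than $D_0$ have height bounded away from zero. We decrease $c$ to accommodate them. \qed

\section{Curves over $K_\infty$}\label{sec:curves}
Let $X/K$ be a curve with Jacobian $J$. Fix a $K$-rational divisor $E_0$ of degree $e_0>0$, and define $\iota:X\to J$ by $\iota(P)=[e_0P-E_0]$. If $h(P)\le B$ with $B\ge1$, then $\hh(\iota(P))=O(B)$.

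\subsection*{Proof of Theorem~\ref{thm:gonality}}
Suppose $e<\gon(X)$. It is enough to count the points $P\in X(e,B)$ of a given degree $e'\le e$ over $K_\infty$. Let $E_P$ be the divisor formed by the conjugates of $P$ over $K_\infty$. It determines $P$ up to $e'$ possibilities. The point
\[
[e_0E_P-e'E_0]\in J(K_\infty)
\]
is a sum of $e'$ conjugates of $\iota(P)$, so it has height $O(B)$. By Theorem~\ref{thm:count} and Ribet's theorem, there are at most $\exp(\exp(O(B)))$ such points. Each of them determines the class of $E_P$ up to an element of $J[e_0]$.

Suppose $E_P$ and $E_{P'}$ are distinct and linearly equivalent. By Hilbert's Theorem~90 their difference is the divisor of a function defined over $K_\infty$. This function is non-constant of degree at most $e$, which is impossible. This proves (i).

For (ii), let $\varphi:X\to\PP^1$ be a non-constant map of degree at most $e$ defined over $K_\infty$. For odd $\ell$, let $\eta_n$ be the trace to $\Q_{n,\ell}$ of a primitive $\ell^{n+1}$-th root of unity. For $\ell=2$, use a primitive $2^{n+2}$-th root instead. Then $\eta_n$ generates $\Q_{n,\ell}$ and has height at most $\log\ell$. The fibres $\varphi^{-1}(\eta_n)$ supply infinitely many points of bounded height and of degree at most $e$ over $K_\infty$. \qed

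\subsection*{Proof of Theorem~\ref{thm:curves}}
A torsion packet on $X$ is an equivalence class of $X(\overline K)$ for the relation that $[P-P']$ is torsion. Baker and Poonen \cite{BakerPoonen} proved that on a fixed curve of genus at least $2$ the torsion packets have bounded size. Each fibre of the map $X(M)\to J(M)/J(M)_\tors$ induced by $\iota$ lies in a torsion packet. The theorem now follows from Theorem~\ref{thm:count} applied to $J$. \qed

\end{document}
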